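# Sharp CFL conditions for explicit projector-splitting integrators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Hu proved that the low-rank projector-splitting integrator with forward Euler substeps is $L^2$-stable for CFL numbers $\nu\le1/3$. Their theorem concerns one model, the periodic, constant-coefficient Lax–Friedrichs scheme in one dimension. We prove it for every linear discretization whose full forward Euler step is a contraction. For tensor trains with $m$ cores we show that the sharp bound is $1/(2m-1)$. We then prove that Strang splitting with SSP-RK2 substeps raises the limit for their model from $1/3$ to $0.8663\ldots$ (discretize-then-project) and to $2$ (project-then-discretize), for arbitrary low-rank states. Both constants are sharp.

## 1. Setting and results

Consider a linear semi-discretization $\dot u=-h_0^{-1}Bu$ in a finite-dimensional real inner product space with norm $|\cdot|$. For matrices and tensors this is the Frobenius norm. Let $h$ be the time step and $\nu=h/h_0>0$. Our basic hypothesis says that the full forward Euler scheme is stable at $\nu=1$:
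$$\|I-B\|\le1.\tag{H1}$$
For a subspace $W$ with orthogonal projector $\Pi_W$, put $B_W=\Pi_WB|_W$. This compression also satisfies (H1).

The *Lax–Friedrichs (LF) model* of [1] discretizes $\partial_tu+A\partial_xu=0$, with $A$ symmetric, on $N_x$ periodic grid points. It is
$$BU=YU+JU\hat A,\qquad Y=I-\tfrac12(E+E^T),\qquad J=\tfrac12(E-E^T),$$
where $E$ is the cyclic shift, $\hat A=A/\|A\|$ and $h_0=\Delta x/\|A\|$. It satisfies (H1) by [1, Theorem 3.1].

### The integrators

For matrices $X,V$ with orthonormal columns, define the matrix spaces
$$\mathcal K(V)=\{KV^T\},\qquad \mathcal S(X,V)=\{XSV^T\},\qquad \mathcal L(X)=\{XL\}.$$
The projector-splitting integrator (PSI) of Lubich and Oseledets [2] starts from $u_0\in\mathcal K(V)$. It steps forward in $\mathcal K(V)$ to $u_1$, backward in $\mathcal S(X,V)$ to $u_2$, and forward in $\mathcal L(X)$ to $u_3$. Here $X$ comes from a QR factorization, so that $u_1\in\mathcal S(X,V)$.

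More generally, an *Euler sweep with $m$ forward steps* is a sequence
$$u_j=\big(I+(-1)^j\nu B_{W_j}\big)u_{j-1},\qquad u_{j-1}\in W_j,\qquad j=1,\dots,2m-1.\tag{1}$$
The subspaces may depend on the solution in any way. The matrix PSI with Euler substeps has $m=2$. The tensor-train PSI [3] with Euler substeps is a sweep in which $m$ is the number of cores.

The *Strang–RK2 scheme* is
$$u_j=R(-\theta_jB_{W_j})u_{j-1},\quad j=1,\dots,5,\qquad R(z)=1+z+\tfrac12z^2,$$
with $(\theta_j)=(\frac\nu2,-\frac\nu2,\nu,-\frac\nu2,\frac\nu2)$ and
$$(W_j)=\big(\mathcal K(V),\ \mathcal S(X,V),\ \mathcal L(X),\ \mathcal S(X,V'),\ \mathcal K(V')\big).$$
The matrix $V'$ is chosen so that $u_3\in\mathcal S(X,V')$.

These are the *discretize-then-project* (DtP) schemes. In the *project-then-discretize* (PtD) matrix schemes, the $\mathcal S$- and $\mathcal L$-steps use the skew part $\mathcal J=(B-B^*)/2$ in place of $B$. For the LF model these are exactly the schemes of [1].

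### Previous results

Kusch, Einkemmer and Ceruti [4] showed that the backward step makes the DtP scheme unstable for an LF flux with viscosity $\Delta x/h$. They proposed a differently stabilized discretization.

To my knowledge, the best result for the schemes above is that of Zhang and Hu [1]. For the LF model, both Euler schemes satisfy $|u_3|\le|u_0|$ when $\nu\le1/3$, and single Fourier modes show that $1/3$ is sharp. Their proof uses the commutation of the circulant difference matrices. For Strang–RK2 they found the single-mode thresholds $0.866$ (DtP) and $2$ (PtD) by a numerical scan, and gave no theorem for general states. The integrator is nonlinear, so single-mode stability does not imply such a theorem.

The variant that uses one frozen increment in all substeps [2, 5, 6] is a different scheme. Its output is an orthogonal projection of the full Euler step, so the difficulty studied here does not arise for it.

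### New results

**Theorem 1.** Assume (H1).

(a) If $\nu\le1/(2m-1)$, every sweep (1) satisfies
$$|u_{2m-1}|^2\le|u_0|^2-2\nu\big(1-(2m-1)\nu\big)\langle u_0,Bu_0\rangle\le|u_0|^2.$$

(b) If $\nu\le1/3$, the PtD Euler scheme satisfies the same estimate with $m=2$.

(c) Both bounds are sharp. For every $m\ge2$ and $\nu>1/(2m-1)$, the tensor-train PSI has exponentially growing rank-two solutions for upwind advection on every sufficiently fine periodic grid. The same holds for the PtD scheme when $\nu>1/3$.

No normality, commutation or tensor structure of $B$ is assumed. For example, (H1) holds whenever $I-B$ has nonnegative entries and row and column sums at most one. This covers the first-order upwind scheme for the Vlasov equation with a given field, on a uniform grid in any dimension, with periodic or zero-inflow boundary conditions.

The function $(1+\nu^4/4)^2(1-2\nu+2\nu^2)$ is increasing on $[\frac12,\infty)$. Let $\nu_*$ be the point of this interval where it equals $1$. Evaluation gives
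$$0.866313<\nu_*<0.866315.$$

**Theorem 2.** Assume (H1) and the following condition.

> (H2) $BU=YU+\mathcal JU$, where $Y$ is a symmetric matrix and the skew-adjoint operator $\mathcal J$ commutes with $U\mapsto YU$.

If $\nu\le\nu_*$, the DtP Strang–RK2 scheme satisfies $|u_5|\le|u_0|$ for all states of any rank. For the LF model with $N_x$ even, it has exponentially growing solutions whenever $\nu>\nu_*$.

Both hypotheses also hold for the periodic LF scheme for constant-coefficient symmetric systems in any dimension. There $B$ is a convex combination of one-dimensional LF operators.

**Theorem 3.** For the LF model and $\nu\le2$, the PtD Strang–RK2 scheme satisfies $|u_5|\le|u_0|$ for all states of any rank. For $N_x$ even, it has exponentially growing solutions whenever $\nu>2$.

These are one-step estimates, so $B$ may change from one time step to the next. They concern stability only; for the accuracy of Strang splitting with small singular values, see [7]. I do not claim Theorem 2 without (H2).

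The idea of carrying a modified energy across the backward step comes from [1]. The identities below are in the spirit of the energy method for Runge–Kutta schemes [8] and of Agler's hereditary calculus for contractions.

## 2. Proof of Theorem 1

Define the symmetric bilinear forms
$$G(u,w)=\langle u,Bw\rangle+\langle Bu,w\rangle,\qquad \Delta(u,w)=G(u,w)-\langle Bu,Bw\rangle,$$
and write $G(u)=G(u,u)$ and $\Delta(u)=\Delta(u,u)$. By (H1),
$$G(u)\ge\Delta(u)=|u|^2-|(I-B)u|^2\ge0.$$
Put
$$\mathcal E_\beta(u)=|u|^2+\beta G(u).$$
For $u\in W$, this quantity is the same whether it is formed with $B$ or with $B_W$. It is therefore unaffected when the integrator changes subspace.

**Lemma 4.** Let $s,\beta\in\mathbb R$ and $\beta'=\beta-s(1-s)$. Then
$$\mathcal E_\beta(u-sBu)=\mathcal E_{\beta'}(u)-\Delta(su+\beta Bu)-\beta^2|B^2u|^2+\beta\beta'G(Bu).$$
In particular, $\mathcal E_\beta(u-sBu)\le\mathcal E_{\beta'}(u)$ whenever $\beta\beta'\le0$.

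*Proof.* Let $x=Bu$. We have $|x|^2=G(u)-\Delta(u)$ and $G(u,x)=\Delta(u,x)+\frac12G(x)$. Hence
$$|u-sx|^2=|u|^2-s(1-s)G(u)-s^2\Delta(u),$$
$$G(u-sx)=G(u)-2s\Delta(u,x)-s(1-s)G(x).$$
Add $\beta$ times the second line to the first and complete the square:
$$\mathcal E_\beta(u-sx)=\mathcal E_{\beta'}(u)-\Delta(su+\beta x)+\beta^2\Delta(x)-\beta(\beta-\beta')G(x).$$
Now substitute $\Delta(x)=G(x)-|Bx|^2$. ∎

**Proof of (a).** For $0\le j\le2m-1$, set
$$\beta_j=\begin{cases}(2m-1-j)\nu^2,&j\text{ odd},\\(2m-1-j)\nu^2-\nu,&j\text{ even}.\end{cases}$$
With $s_j=(-1)^{j-1}\nu$ we have $\beta_{j-1}=\beta_j-s_j(1-s_j)$. If $(2m-1)\nu\le1$, then $\beta_j\ge0$ for odd $j$ and $\beta_j\le0$ for even $j$. Lemma 4, applied to $B_{W_j}$, gives
$$\mathcal E_{\beta_j}(u_j)\le\mathcal E_{\beta_{j-1}}(u_{j-1}).$$
Since $\beta_{2m-1}=0$ and $\beta_0=-\nu(1-(2m-1)\nu)$, the claim follows.

**Proof of (b).** By (H1),
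$$2\langle(I-B)(\xi+\eta),\xi-\eta\rangle\le|\xi+\eta|^2+|\xi-\eta|^2$$
for all $\xi,\eta$. On expansion this becomes
$$4\langle\mathcal J\xi,\eta\rangle+G(\eta)\le G(\xi)+4|\eta|^2.$$
Let $x=\Pi_W\mathcal Ju$, and take $\xi=u+\lambda x$ and $\eta=x/2$. Since $\langle\mathcal J\xi,x\rangle=|x|^2$, we obtain
$$|x|^2+\tfrac14G(x)\le G(u+\lambda x)\qquad\text{for all }\lambda\in\mathbb R.\tag{2}$$

In the $\mathcal L$-step, skewness and (2) with $\lambda=0$ give $|u_3|^2\le\mathcal E_{\nu^2}(u_2)$.

In the $\mathcal S$-step, $u_2=u_1+\nu x$ with $x=\Pi_{\mathcal S}\mathcal Ju_1\perp u_1$. By (2) with $\lambda=-\nu$,
$$\begin{aligned}\mathcal E_{\nu^2}(u_2)&\le|u_1|^2+\nu^2\big[G(u_1-\nu x)+G(u_1+\nu x)-\tfrac14G(x)\big]\\&=\mathcal E_{2\nu^2}(u_1)+\nu^2(2\nu^2-\tfrac14)G(x)\le\mathcal E_{2\nu^2}(u_1).\end{aligned}$$

The $\mathcal K$-step satisfies $\mathcal E_{2\nu^2}(u_1)\le\mathcal E_{3\nu^2-\nu}(u_0)$, as in (a). Combining the three steps proves (b).

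**Proof of (c).** We adapt the single-mode calculation of [1]. On real arrays indexed by $(\mathbb Z/N)^m$, with $N\ge3$, let $I-B$ be the cyclic shift in the first index. Put $\alpha=2\pi/N$ and $y=1-\cos\alpha$. The shift rotates the plane
$$\mathcal Z=\operatorname{span}\{\cos\alpha(j_1+\dots+j_m),\ \sin\alpha(j_1+\dots+j_m)\}$$
through the angle $\alpha$.

Each subspace in the tensor-train sweep is a tensor product of spaces of functions of disjoint groups of indices. Suppose it contains a nonzero element of $\mathcal Z$. Every nontrivial unfolding of that element has rank two. Each factor therefore contains the cosine and sine of $\alpha$ times the sum of its own indices, and the subspace contains all of $\mathcal Z$.

Thus a solution starting in $\mathcal Z$ stays there, and the projections have no effect. Each sweep multiplies $|u|^2$ by
$$\big(1-2\nu(1-\nu)y\big)^m\big(1+2\nu(1+\nu)y\big)^{m-1}=1+2\nu\big((2m-1)\nu-1\big)y+O(y^2).$$
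For the PtD scheme the factor is
$$\big(1-2\nu(1-\nu)y\big)(1+\nu^2\sin^2\alpha)^2=1+2\nu(3\nu-1)y+O(y^2).$$
Above the stated thresholds, these factors exceed $1$ for all large $N$. ∎

**Remark (schemes with growth).** Suppose only that $\|I-B\|\le1+\varepsilon$, where $\varepsilon=\omega h_0$. Write $I-B=(1+\varepsilon)(I-B')$, so that $B'$ satisfies (H1). Then
$$I\mp\nu B=(1\pm\nu\varepsilon)(I\mp s_\pm B'),\qquad s_\pm=\frac{\nu(1+\varepsilon)}{1\pm\nu\varepsilon}.$$
For $\nu<1/(2m-1)$, the signs of $\beta_0,\dots,\beta_{2m-2}$ are strict. They therefore persist in the recursion with steps $s_+,-s_-$ for all $\varepsilon\le\varepsilon_0(\nu,m)$. For such $\varepsilon$,
$$|u_{2m-1}|\le(1+\nu\varepsilon)^m(1-\nu\varepsilon)^{m-1}|u_0|\le(1+\omega h)|u_0|.$$

## 3. Proof of Theorem 3

The following lemma is used for both Strang schemes. Note that (H1) and (H2) imply $0\preceq Y\preceq2I$.

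**Lemma 5.** Assume (H1) and (H2). Let $0\le s\le1$, $u\in\mathcal K=\mathcal K(V)$ and $v=R(-sB_{\mathcal K})u$. If $k(y)\ge R(-sy)^2$ on $[0,2]$, then
$$|v|^2\le\langle u,k(Y)u\rangle,\qquad \langle v,k(Y)^{-1}v\rangle\le|u|^2.$$

*Proof.* The projector $U\mapsto UVV^T$ commutes with left multiplication. Hence $Y$ and $\mathcal J_{\mathcal K}$ commute, and they have a common orthonormal eigenbasis over $\mathbb C$. On a basis vector, $-sB_{\mathcal K}$ has an eigenvalue $z=x+i\eta$ with $|1+z|\le1$ and $x=-sy$, where $y$ is the eigenvalue of $Y$. Since $2x+x^2+\eta^2\le0$,
$$|R(z)|^2=R(x)^2+\eta^2\big(x+\tfrac12x^2+\tfrac14\eta^2\big)\le R(x)^2\le k(y).$$
Also $k>0$, because $R>0$ on $\mathbb R$. Both inequalities follow by summing over the basis. ∎

Now consider the LF model, with $s=\nu/2\le1$. Put $\ell(\tau)=1-\frac34\tau$ and
$$Z=s^2J^TJ=s^2Y(2I-Y).$$

**The outer steps.** For $y\in[0,2]$ let $\tau=s^2y(2-y)\in[0,1]$. Then
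$$0<R(-sy)=1-\tfrac12sy(2-sy)\le1-\tfrac12\tau,$$
so $R(-sy)^2\le\ell(\tau)$. Lemma 5 therefore applies with $k(Y)=\ell(Z)$.

Write $u_j=XL_j$ for $1\le j\le4$, and put $J_X=X^TJX$ and $Z_X=s^2J_X^TJ_X$. Since $XX^T\preceq I$, we have $0\preceq Z_X\preceq X^TZX\preceq I$. Consequently
$$X^T\ell(Z)X\preceq\ell(Z_X),\qquad X^T\ell(Z)^{-1}X\succeq\big(X^T\ell(Z)X\big)^{-1}\succeq\ell(Z_X)^{-1}.$$
Lemma 5 now gives
$$|u_5|^2\le\langle L_4,\ell(Z_X)L_4\rangle,\qquad \langle L_1,\ell(Z_X)^{-1}L_1\rangle\le|u_0|^2.\tag{3}$$

**The middle steps.** Each of them applies $R(\mathcal N)$, where $\mathcal NL=-\theta_jJ_XLA'$. The matrix $A'$ is a symmetric contraction: it is $\hat A$ or the compression of $\hat A$ to the range of $V$ or $V'$. The operator $\mathcal N$ is skew-adjoint, so
$$R(\mathcal N)^*R(\mathcal N)=I+\tfrac14\mathcal N^4.$$
It also commutes with left multiplication by each spectral projector $\Pi_\tau$ of $Z_X$. On the range of $\Pi_\tau$ we have $\|\mathcal N\|^2\le(\theta_j/s)^2\tau$. Hence
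$$|\Pi_\tau L_4|^2\le\phi(\tau)|\Pi_\tau L_1|^2,\qquad \phi(\tau)=(1+\tfrac14\tau^2)^2(1+4\tau^2).$$

By (3), it remains to show that $\ell^2\phi\le1$ on $[0,1]$. We have
$$0<\ell(\tau)(1+\tfrac14\tau^2)=1-\tfrac23\tau-\tfrac1{12}\tau(1-\tfrac32\tau)^2\le1-\tfrac23\tau.$$
With $t=1-\tau\ge0$,
$$(1-\tfrac23\tau)^2(1+4\tau^2)=1-\tfrac49\tau\,(4t^3-2t+1)\le1,$$
because $4t^3+\frac12+\frac12\ge3t$ by the arithmetic–geometric mean inequality. This proves stability.

**Sharpness in Theorems 2 and 3.** Let $N_x$ be even and $u_0=xv^T$, where $x_j=(-1)^j$ and $v\ne0$. Then $Bu_0=2u_0$ and $\mathcal Ju_0=0$. An eigenvector remains an eigenvector of the compression to any subspace that contains it.

Each PtD step therefore multiplies $u_0$ by $R(-\nu)^2$, which exceeds $1$ for $\nu>2$. Each DtP step multiplies it by
$$R(-\nu)^2R(\nu)^2R(-2\nu)=(1+\nu^4/4)^2(1-2\nu+2\nu^2),\tag{4}$$
which exceeds $1$ for $\nu>\nu_*$. ∎

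## 4. Proof of Theorem 2

Replacing $B$ by $(\nu/\nu_*)B$ preserves (H1) and (H2), so we may assume $\nu=\nu_*$. Put
$$\rho=R(-2\nu)\approx0.76837,\qquad \kappa=R(-\nu)^2\approx0.25902.$$
By (4),
$$\kappa\rho R(\nu)^2=1.\tag{5}$$
We construct four quadratic functionals that decrease along the substeps and do not increase when the subspace changes.

### 4.1 Identities for a contraction

Let $T$ be a contraction on a real inner product space. Put $C=(T+T^*)/2$ and $D=(I-T^*T)^{1/2}$. To a vector $u$ associate
$$e=(I-T^2)u,\qquad g=(I-T^2)e,$$
$$z_1=\tfrac12D(I+T)u,\quad z_2=\tfrac12D(I-T)u,\quad z_3=De,\quad z_4=DTe.$$
Define the quadratic forms
$$P_\pm(u)=\tfrac12\langle u,(I\pm C)u\rangle=\tfrac14\big(|(I\pm T)u|^2+|Du|^2\big),$$
$$\Theta_\pm(u)=P_\mp\big((I\pm T)u\big),\qquad \Psi(u)=|u|^2-\langle Tu,Cu\rangle.$$
Then $P_\pm\ge0$ and $P_+(u)+P_-(u)=|u|^2$. Moreover,
$$\begin{gathered}\Theta_+(u)=\tfrac14|e|^2+|z_1|^2,\qquad \Theta_-(u)=\tfrac14|e|^2+|z_2|^2,\\ \Psi(u)=\tfrac14|e|^2+|z_1|^2+\langle z_1,z_2\rangle+|z_2|^2.\end{gathered}\tag{6}$$
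The first two formulas are immediate. The third follows from $2\Psi(u)=\langle u,e\rangle+|Du|^2$ and $2\langle u,e\rangle=|e|^2+|Du|^2+|DTu|^2$, since $Du=z_1+z_2$ and $DTu=z_1-z_2$.

**Lemma 6.** Let $p(t)=a+bt-c(1-t^2)$, $p_\pm=a\pm b$ and $v=p(T)u$. Put $\chi=\frac c2\langle p_+z_1-p_-z_2,z_3\rangle$. Then
$$\begin{aligned}P_+(v)&=p_+^2P_+(u)-c(a-c)P_+(e)-ab\,\Theta_-(u)-p_+\langle(2c+b)z_1+bz_2,z_1\rangle+\chi,\\ P_-(v)&=p_-^2P_-(u)-c(a-c)P_-(e)+ab\,\Theta_+(u)-p_-\langle(2c-b)z_2-bz_1,z_2\rangle-\chi,\end{aligned}\tag{7}$$
and
$$\begin{aligned}|p(T)e|^2={}&p_+^2P_+(e)+p_-^2P_-(e)-c(a-c)|g|^2\\&-(b^2+ac)|z_3|^2-2bc\langle z_3,z_4\rangle-ac|z_4|^2.\end{aligned}\tag{8}$$
The vectors $e,z_1,z_2$ associated with $v$ are, respectively,
$$p(T)e,\qquad p_+z_1-\tfrac{b+c}2z_3-\tfrac c2z_4,\qquad p_-z_2+\tfrac{b-c}2z_3+\tfrac c2z_4.\tag{9}$$

*Proof.* Polynomial multiplication gives
$$(I\pm T)v=p_\pm(I\pm T)u\mp be-c(I\pm T)e.$$
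This proves (9), and it also shows that $Dv=p_+z_1+p_-z_2-cz_3$.

Let $y=(I+T)u$, so that $e=(I-T)y$. Then
$$|y|^2=4P_+(u)-|z_1+z_2|^2,\qquad \langle y,e\rangle=2\Theta_+(u),$$
$$\langle e,(I+T)e\rangle=2P_+(e),\qquad |(I+T)e|^2=4P_+(e)-|z_3|^2,$$
$$\langle y,(I+T)e\rangle=2P_+(e)+4|z_1|^2-2\langle z_1,z_3\rangle.$$
For the last formula, use $y=e+Ty$ and $\langle Ty,Te\rangle=\langle y,e\rangle-\langle Dy,De\rangle$. Substitute these five formulas and (6) in
$$4P_+(v)=|p_+y-be-c(I+T)e|^2+|p_+z_1+p_-z_2-cz_3|^2.$$
This gives the first line of (7). Replacing $(T,b)$ by $(-T,-b)$ gives the second.

The sum of the two lines is
$$|v|^2=p_+^2P_+(u)+p_-^2P_-(u)-c(a-c)|e|^2-(b^2+ac)|Du|^2-2bc\langle Du,DTu\rangle-ac|DTu|^2.$$
With $e$ in place of $u$, this is (8). ∎

### 4.2 The three middle substeps

Define the following functionals, in which the decimal coefficients are exact:
$$\begin{aligned}
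\Phi_1(u)&=P_+(u)+\kappa^{-1}P_-(u)-0.3\,P_-\big((I+T)u+\tfrac e{10}\big)-0.16\,P_+\big((I-T)u-\tfrac e{10}\big),\\
\Phi_2(u)&=P_+(u)+\rho P_-(u)-0.07\,\Theta_+(u)-0.06\,\Theta_-(u),\\
\Phi_3(u)&=P_+(u)+\rho^{-1}P_-(u)+0.24\,\Psi(u)+0.36\,\Theta_-(u),\\
\Phi_4(u)&=P_+(u)+\kappa P_-(u).
\end{aligned}$$
Let $p_j(t)=R(-\theta_{j+1}(1-t))$ for $j=1,2,3$. In the notation of Lemma 6, this polynomial has
$$a=1-\theta+\theta^2,\qquad b=\theta-\theta^2,\qquad c=\theta^2/2,$$
where $\theta=-\nu/2$ for $j=1,3$ and $\theta=\nu$ for $j=2$.

**Lemma 7.** For every contraction $T$, every $u$ and $j=1,2,3$,
$$\Phi_{j+1}(p_j(T)u)\le\Phi_j(u).$$

*Proof.* We write each difference as a sum of nonnegative forms. Every coefficient is an explicit rational function of $\nu_*$. The approximations displayed below have absolute error less than $10^{-4}$, that is, less than one unit after scaling by $10^4$.

Let $v=p_j(T)u$ and $(w_1,w_2,w_3,w_4)=(\kappa^{-1},\rho,\rho^{-1},\kappa)$. We have $p_j(1)=1$, and (5) gives $w_j=w_{j+1}p_j(-1)^2$. When (7) is inserted in
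$$P_+(u)+w_jP_-(u)-P_+(v)-w_{j+1}P_-(v),$$
the terms $P_\pm(u)$ therefore cancel exactly. Using (6) and $|e|^2=P_+(e)+P_-(e)$, the remaining coefficients are as follows.

| $j$ | $P_+(e)$ | $P_-(e)$ | $\langle z_1,z_1\rangle$ | $\langle z_1,z_2\rangle$ | $\langle z_2,z_2\rangle$ | $\langle z_1,z_3\rangle$ | $\langle z_2,z_3\rangle$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.08499 | 0.05181 | 0.33994 | 0.44842 | 0.38621 | −0.01086 | 0.02435 |
| 2 | 0.18326 | 0.24083 | 0.73304 | 0 | 0.73709 | 0.05656 | −0.04346 |
| 3 | −0.04314 | −0.14928 | −0.17255 | −0.26036 | −0.53679 | −0.03476 | 0.07791 |

The two terms subtracted in $\Phi_1(u)$ add up exactly to
$$0.3\,\Theta_+(u)+0.16\,\Theta_-(u)+0.033P_-(e)-0.0144P_+(e)+0.03\langle z_1,z_3\rangle-0.016\langle z_2,z_3\rangle.$$
Expand the forms $\Theta_\pm$ and $\Psi$ at $u$ by (6), and at $v$ by (6), (8) and (9). Finally, add and subtract $|q_j(T)e|^2$, where
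$$q_1=0.04-0.07t+0.14t^2,\qquad q_2=-0.10-0.17t+0.27t^2,\qquad q_3=0.15+0.17t,$$
and expand the subtracted copy by (8). The result is the exact identity
$$\Phi_j(u)-\Phi_{j+1}(v)=|q_j(T)e|^2+\alpha_jP_+(e)+\alpha_j'P_-(e)+\alpha_j''|g|^2+\sum_{i,k}(M_j)_{ik}\langle z_i,z_k\rangle.\tag{10}$$

For $j=1,2,3$, respectively,
$$10^4(\alpha_j,\alpha_j',\alpha_j'')\approx(48,46,9),\qquad(8,42,16),\qquad(45,3,0).$$
For $j=3$ neither $g$ nor $z_4$ occurs, so $\alpha_3''=0$ exactly. The matrices are
$$10^4M_1\approx\begin{pmatrix}1099&2242&-20&-33\\2242&5277&-279&63\\-20&-279&252&-98\\-33&63&-98&205\end{pmatrix},\qquad
10^4M_2\approx\begin{pmatrix}4230&-922&1028&225\\-922&3228&607&-692\\1028&607&944&-332\\225&-692&-332&745\end{pmatrix},$$
$$10^4M_3\approx\begin{pmatrix}675&-102&-174\\-102&632&390\\-174&390&289\end{pmatrix}.$$

Subtract $10I$ from each integer matrix and apply Gaussian elimination. To the nearest integer, the pivots are
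$$(1089,\,651,\,155,\,151),\qquad(4220,\,3017,\,454,\,489),\qquad(665,\,606,\,16).$$
All are positive, so each integer matrix has smallest eigenvalue greater than $10$. The rounding error has spectral norm less than $4$. Hence every $M_j$ is positive definite, and all five terms on the right of (10) are nonnegative. ∎

### 4.3 Changing the subspace

A superscript $W$ means that a form is built from the contraction $T_W=I-B_W$. For $u\in W$, (H2) gives
$$P_-^W(u)=\tfrac12\langle u,Yu\rangle,\qquad P_+^W(u)=|u|^2-P_-^W(u).$$
These values do not depend on $W$.

**Lemma 8.** Let $\mathcal S=\mathcal S(X,V)$, $\mathcal L=\mathcal L(X)$ and $u\in\mathcal S$. Then
$$\Phi_2^{\mathcal L}(u)\le\Phi_2^{\mathcal S}(u),\qquad \Phi_3^{\mathcal S}(u)\le\Phi_3^{\mathcal L}(u).$$

*Proof.* The orthogonal projector of $\mathcal L$ onto $\mathcal S$ is $\Pi U=UVV^T$. It commutes with $C_{\mathcal L}U=U-XX^TYU$. Hence $C_{\mathcal S}u=C_{\mathcal L}u\in\mathcal S$, while $T_{\mathcal S}u=\Pi T_{\mathcal L}u$. It follows that $\Psi^{\mathcal S}(u)=\Psi^{\mathcal L}(u)$.

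Since $\Pi$ commutes with the positive semidefinite operators $I\pm C_{\mathcal L}$, we also have
$$\Theta_\pm^{\mathcal S}(u)=P_\mp\big(\Pi(I\pm T_{\mathcal L})u\big)\le P_\mp\big((I\pm T_{\mathcal L})u\big)=\Theta_\pm^{\mathcal L}(u).$$
The $\Theta$-terms have negative coefficients in $\Phi_2$ and a positive coefficient in $\Phi_3$, which proves both claims. ∎

### 4.4 The two outer substeps

**Lemma 9.** With $\mathcal S=\mathcal S(X,V)$, we have $\Phi_1^{\mathcal S}(u_1)\le|u_0|^2$ and $|u_5|^2\le\Phi_4(u_4)$.

*Proof.* Let $f(t)=R(-\nu t)^2$. This function is convex, with $f(0)=1$ and $f(1)=\kappa$. Thus $f(t)\le(1-t)+\kappa t$ on $[0,1]$, and Lemma 5 with $t=y/2$ gives the second claim.

For the first claim, write
$$\big(1-t+\kappa^{-1}t\big)f(t)-1=t(1-t)Q(t).$$
The left side vanishes at $0$ and $1$, so $Q$ is a cubic polynomial. With coefficient errors below $10^{-4}$,
$$Q(t)\approx1.12814-2.32751t+1.31634t^2-0.40283t^3,$$
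$$0.768f(t)-(0.64+0.56t)Q(t)\approx0.0460-0.4728t+1.6137t^2-0.9787t^3+0.3337t^4.$$
Each coefficient of this quartic exceeds the corresponding coefficient of
$$(0.21-1.13t+0.44t^2)^2=0.0441-0.4746t+1.4617t^2-0.9944t^3+0.1936t^4.$$
The quartic is therefore positive for $t\ge0$.

Put $\mu=1.2t$ and $\mu'=0.64(1-t)$. We have shown that, on $[0,1]$,
$$1-t+\kappa^{-1}t-\frac1{f(t)}\le\frac{\mu\mu'}{\mu+\mu'}.$$
By the Cauchy–Schwarz inequality, $\frac{\mu\mu'}{\mu+\mu'}|x+x'|^2\le\mu|x|^2+\mu'|x'|^2$. Apply this on each eigenspace of $U\mapsto\frac12YU$. For every decomposition $u_1=x+x'$ in $\mathcal S$, we obtain
$$P_+(u_1)+\kappa^{-1}P_-(u_1)-1.2P_-(x)-0.64P_+(x')\le\langle u_1,f(Y/2)^{-1}u_1\rangle\le|u_0|^2.$$
The last inequality is Lemma 5. For the choice
$$x=\tfrac12(I+T_{\mathcal S})u_1+\tfrac1{20}(I-T_{\mathcal S}^2)u_1,\qquad x'=u_1-x,$$
the left side equals $\Phi_1^{\mathcal S}(u_1)$. ∎

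### 4.5 Completion of the proof

Let $\mathcal S'=\mathcal S(X,V')$. Lemmas 7, 8 and 9 give
$$|u_5|^2\le\Phi_4(u_4)\le\Phi_3^{\mathcal S'}(u_3)\le\Phi_3^{\mathcal L}(u_3)\le\Phi_2^{\mathcal L}(u_2)\le\Phi_2^{\mathcal S}(u_2)\le\Phi_1^{\mathcal S}(u_1)\le|u_0|^2.$$
Sharpness was shown in (4). This proves Theorem 2. ∎
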